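\documentclass[twocolumn,english,longbibliography]{revtex4-2}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true,urlcolor=blue,citecolor=blue,linkcolor=blue]{hyperref}
\newcommand{\Eq}[1]{Eq.~(\ref{#1})}
\newcommand{\App}[1]{Appendix~\ref{#1}}
\newcommand{\Sec}[1]{Sec.~\ref{#1}}
\DeclareMathOperator{\Tr}{Tr}

\begin{document}

\title{Ground States of Square-Lattice Spin Glasses Below the Transfer-Matrix Cost}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Tropical tensor networks give the ground state energy, an optimal configuration and the degeneracy of an $L\times L$ Ising spin glass with fields in time $2^L$, up to polynomial factors. No contraction order does better. We give a deterministic algorithm that returns the same quantities, and the whole density of states, in worst-case time $\mathcal O(1.98^L)$ for integer couplings and fields of polynomial size. We write the lattice as the trace of a circuit in which two registers are alternately idle, and split the swap of these registers into a part of low rank and a part of low Majorana weight. Each of the resulting terms is exponentially cheaper to contract than the original network. For arbitrary $q$-state nearest-neighbor models, including Potts glasses, the cost falls from $q^L$ to $q^{0.985L}$ with open boundaries and from $q^{2L}$ to $q^{1.854L}$ with periodic boundaries. For Gaussian couplings and fields, the exact ground state is found with the same exponents in expected time. The improvements are asymptotic, and we report no numerical experiments.
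\end{abstract}

\maketitle

\section{Introduction}

The Ising spin glass on the square lattice is a standard test of exact methods for disordered systems. Its $N=L^2$ spins $\sigma_i=\pm1$ have the energy
\begin{equation}
E=-\sum_{\langle ij\rangle}J_{ij}\sigma_i\sigma_j-\sum_i h_i\sigma_i .
\label{eq:ising}
\end{equation}
Without fields, Pfaffian methods give the density of states in polynomial time for small integer couplings~\cite{Galluccio}. With fields, even the ground state energy is NP-hard~\cite{Barahona}. We treat the more general model
\begin{equation}
E(s)=\sum_{\langle ij\rangle}E_{ij}(s_i,s_j),\qquad s_i\in\{1,\dots,q\},
\label{eq:model}
\end{equation}
in which every bond has its own $q\times q$ table of energies. A field can be added to the table of an incident bond, so \Eq{eq:model} includes Ising and Potts glasses with fields.

Liu, Wang and Zhang~\cite{LWZ} obtained the ground state energy, a ground state and the degeneracy of such models by contracting a tensor network over the tropical $(\max,+)$ algebra. Like the transfer matrix~\cite{Morgenstern}, their method sweeps a vector of $q^L$ entries across the open lattice. Periodic boundaries raise the cost to $q^{2L}$. These exponents are set by the treewidth~\cite{MarkovShi,RS,Gima}. In fact, every circuit of maxima and sums that solves \Eq{eq:model} on the open lattice has at least $q^L$ gates (\App{app:lower}).

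In this paper, we use cancellations to go below this bound by an exponential factor. Our main result is that, for arbitrary complex bond weights, the partition function
\begin{equation}
Z=\sum_s\prod_{\langle ij\rangle}w_{ij}(s_i,s_j)
\label{eq:Z}
\end{equation}
can be computed exactly with $q^{\kappa L}(qL)^{\mathcal O(1)}$ arithmetic operations, where
\begin{align}
\kappa&=\frac{2+H(3/8)}{3}<0.9849 &&\text{(open)},\label{eq:open}\\
\kappa&=\frac{3+H(1/4)}{2}<1.9057 &&\text{(periodic)}.\label{eq:torus}
\end{align}
Here $H(x)=-x\log_2x-(1-x)\log_2(1-x)$. If the tables in \Eq{eq:model} hold integers of modulus at most $W\ge1$, then the number of configurations at every energy, together with a ground state, is found deterministically in
\begin{equation}
q^{\kappa L}\,W\,(qL\log_2 2W)^{\mathcal O(1)}
\label{eq:bits}
\end{equation}
bit operations. The derivation is self-contained and uses no fast matrix multiplication. With one lemma quoted from Ref.~\cite{Gaspers}, the periodic exponent improves further to any $\kappa>(6+\sqrt2)/4=1.8535\ldots$ (\App{app:torus}).

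Earlier work has made many instances easier in practice. Branch-and-cut solvers~\cite{DeSimone}, local reductions~\cite{Zintchenko} and branch-and-bound tensor networks~\cite{BBTN} exploit the particular couplings. To our knowledge, none of them has a worst-case exponent below that of the transfer matrix. Faster tropical matrix products~\cite{AVW} speed up a contraction step but do not shrink the tensors that it produces. The recent refutations of the exponential time hypothesis~\cite{ETH,Gaspers} solve bounded-degree spin glasses with small integer couplings in time $2^{\mathcal O(N/\sqrt{\log N})}$. This asymptotically supersedes tropical contraction on random regular graphs, but for $N=L^2$ it is far above $2^L$.

We take one idea from those refutations. A crossing of two wires can be written as a sum of tensors that have low rank across different cuts, and each term can then be contracted in its own order. This idea also underlies the new hyperclique algorithms~\cite{Fischer,Chan}. Our splitting is a variant of Hrube\v s's sum-of-squares construction~\cite{Hrubes}, which combines anticommuting matrices with polynomial interpolation and was used algorithmically in Ref.~\cite{Chan}. Interpolating only on typical weights, and treating the rest as a small correction, is familiar from the work of Alman and Williams~\cite{AlmanWilliams}. What we add is a faster algorithm for the trace of a circuit with alternately idle registers, and a way to cut the square lattice into such a circuit without increasing its width.

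\section{Splitting the Swap Gate}\label{sec:split}

Let $P$ be a register of $\nu$ qubits, of dimension $D=2^\nu$, and let $\Sigma$ be the gate on $P\otimes P$ that exchanges the two factors. It has rank $D^2$, and writing it as a sum of product operators takes $D^2$ terms. We split it as $\Sigma=S+R$, where $S$ needs far fewer product operators and $R$ has far smaller rank.

Consider the $2\nu$ Majorana operators
\begin{equation}
\gamma_{2a-1}=\sigma^z_1\cdots\sigma^z_{a-1}\sigma^x_a,\qquad
\gamma_{2a}=\sigma^z_1\cdots\sigma^z_{a-1}\sigma^y_a .
\end{equation}
They are Hermitian, anticommute, and square to one. For $A\subseteq\{1,\dots,2\nu\}$, let $\gamma_A$ be the product of the $\gamma_a$ with $a\in A$, in increasing order. Up to phases, the $\gamma_A$ are the $D^2$ Pauli strings. For an integer $j$, put
\begin{equation}
\epsilon(j)=(-1)^{j(j-1)/2}=\mathrm{Re}\,[(1-i)\,i^{\,j}],
\label{eq:eps}
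\end{equation}
and write $\epsilon_A=\epsilon(|A|)$. Then $\gamma_A^\dagger=\epsilon_A\gamma_A$ and
\begin{equation}
\gamma_A\gamma_B=\pm\gamma_{A\triangle B},\qquad
\Tr(\gamma_A\gamma_B)=D\,\epsilon_A\,\delta_{AB},
\label{eq:orth}
\end{equation}
where $\triangle$ is the symmetric difference.

We call $\|A\|=\min(|A|,2\nu-|A|)$ the \emph{weight} of $A$. Adding or removing one element changes the weight by at most one. Taking the complement does not change it. By the entropy bound on binomial sums, the number $\mathcal N(t)$ of sets of weight at most $t$ satisfies
\begin{equation}
\mathcal N(t)\le 2D^{2H(t/2\nu)},\qquad 0\le t\le\nu .
\label{eq:count}
\end{equation}

On two registers, the operators $\Gamma_a=\gamma_a\otimes\gamma_a$ commute and square to one. The Bell vectors
\begin{equation}
|\phi_C\rangle=(\gamma_C\otimes1)\sum_{p=1}^{D}|p,p\rangle,\qquad
\langle\phi_C|\phi_{C'}\rangle=D\,\delta_{CC'},
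\end{equation}
form a joint eigenbasis, because $\gamma_a\gamma_C\gamma_a^{T}=\pm\gamma_C$. Each pattern of $2\nu$ eigenvalues occurs exactly once, since its projector $\prod_a(1\pm\Gamma_a)/2$ has trace one. Define
\begin{equation}
\Lambda=\frac12\sum_{a=1}^{2\nu}\Gamma_a,\qquad
\Omega=\prod_{a=1}^{2\nu}\Gamma_a .
\end{equation}
On a Bell vector for which $n$ of the $\Gamma_a$ equal $-1$, we have $\Lambda=\nu-n$ and $\Omega=(-1)^n$.

The Pauli expansion of the swap is
\begin{equation}
\Sigma=\frac1D\sum_A\gamma_A\otimes\gamma_A^\dagger
=\frac1D\sum_A\epsilon_A\prod_{a\in A}\Gamma_a .
\end{equation}
By \Eq{eq:eps}, its eigenvalue on the same Bell vector is
\begin{equation}
\frac1D\,\mathrm{Re}\left[(1-i)(1+i)^{2\nu-n}(1-i)^n\right]=\epsilon(\nu-n).
\end{equation}
Hence $\Sigma=\epsilon(\Lambda)$.

Now fix an integer $0\le d<\nu$. At most $d+1$ integers of each parity lie in $[-d,d]$. So there are rational polynomials $f_0$ and $f_1$ of degree at most $d$ such that, for integers $|j|\le d$, we have $f_0(j)=\epsilon(j)$ when $\nu-j$ is even and $f_1(j)=\epsilon(j)$ when $\nu-j$ is odd. We set
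\begin{equation}
S=\frac{1+\Omega}{2}f_0(\Lambda)+\frac{1-\Omega}{2}f_1(\Lambda),
\qquad R=\Sigma-S .
\label{eq:S}
\end{equation}

The operator $S$ contains only terms $\gamma_A\otimes\gamma_A$ with $\|A\|\le d$. By Horner's rule, it acts on a vector with $\mathcal O(\nu^2)$ operations per entry. The operator $R$ vanishes on every Bell vector with $|\nu-n|\le d$, so
\begin{equation}
R=\frac1D\sum_{C\in\mathcal C}\rho_C\,|\phi_C\rangle\langle\phi_C|,
\qquad |\mathcal C|\le\mathcal N(\nu-d-1).
\label{eq:R}
\end{equation}
The set $\mathcal C$ and the rational numbers $\rho_C$ are found in time $D^2\nu^{\mathcal O(1)}$ by computing $n$ for each $C$.

\section{Contract Alternating Circuits}\label{sec:contract}

Consider three registers $P\otimes P\otimes Q$, with $\dim P=D$ and $\dim Q=\chi$, and fix $m\ge2$. An \emph{alternating circuit} is a product $G_1F_1\cdots G_mF_m$ in which each $G_j$ is the identity on the second register and each $F_j$ is the identity on the first. Each factor is thus given by a $D\chi\times D\chi$ matrix. We assume that this matrix can be applied to a row or column vector with $\tau D\chi$ operations, where $\tau\ge1$, and in space $\mathcal O(D\chi)$. We want
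\begin{equation}
Z=\Tr(G_1F_1\cdots G_mF_m).
\label{eq:alt}
\end{equation}
Propagating all basis vectors costs $\mathcal O(\tau D^4\chi^2)$. We show that, up to factors polynomial in $\log D\chi$, it suffices to use
\begin{equation}
\text{time } \tau D^{2+2\eta}\chi^2
\quad\text{and memory } D^{2+2\eta}\chi,
\label{eq:cost}
\end{equation}
where $\eta=H\big(\frac{m-1}{2m}\big)<1$.

We may assume $D=2^\nu$ with $\nu\ge1$. Otherwise, enlarge $P$ to the next power of two and extend the $D\chi\times D\chi$ matrices by zeros. Every index summed in \Eq{eq:alt} belongs to one of these matrices, so $Z$ is unchanged.

The operators $M_{2j-1}=\Sigma G_j\Sigma$ and $M_{2j}=F_j$ are all the identity on the first register, and
\begin{equation}
Z=\Tr(\Sigma M_1\Sigma M_2\cdots\Sigma M_{2m}).
\end{equation}
Choose $d=\lfloor\nu/m\rfloor$ in \Eq{eq:S}, and let $t=(m-1)\nu/m$. Then
\begin{equation}
(m-1)d\le t,\quad \nu-d-1\le t,\quad \mathcal N(t)\le2D^{2\eta}.
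\label{eq:balance}
\end{equation}
Keep the two swaps that stand directly before $M_1$ and $M_{m+1}$. Replace the other $2m-2$ swaps by $S$, one at a time. Each replacement leaves a correction with $R$ in that position, which we move to the front of the trace by cyclicity. This gives the exact identity
\begin{equation}
Z=\Tr(\Sigma U\Sigma V)+\sum_{j=1}^{2m-2}\Tr(R\,Y_j),
\label{eq:telescope}
\end{equation}
where
\begin{equation}
\begin{split}
U&=M_1SM_2S\cdots SM_m,\\
V&=M_{m+1}SM_{m+2}S\cdots SM_{2m}.
\end{split}
\end{equation}
Each $Y_j$ is a product of the $2m$ operators $M_l$ and of $2m-1$ factors equal to $S$ or $\Sigma$.

The corrections are cheap because few vectors have to be propagated. By \Eq{eq:R},
\begin{equation}
\Tr(R\,Y_j)=\frac1D\sum_{C\in\mathcal C}\sum_{e=1}^{\chi}
\rho_C\,\langle\phi_C,e|Y_j|\phi_C,e\rangle ,
\label{eq:correction}
\end{equation}
where $e$ labels a basis of $Q$. There are at most $\mathcal N(t)\chi$ summands. Each costs $\mathcal O((\tau+\nu^2)D^2\chi)$ operations and $\mathcal O(D^2\chi)$ memory, which is within \Eq{eq:cost}.

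The first term is cheap because $U$ and $V$ have short expansions on the first register. We build $U$ from left to right, starting from the identity, and store the partial product as
\begin{equation}
\sum_A\gamma_A\otimes U_A ,
\label{eq:expansion}
\end{equation}
where each $U_A$ is a dense matrix on $P\otimes Q$. Three operations occur:
\begin{itemize}
\item Multiplication by $M_l$ acts on each $U_A$ separately and leaves $A$ unchanged.
\item Multiplication by $\Gamma_a$ sends $\gamma_A\otimes U_A$ to $\pm\gamma_{A\triangle\{a\}}\otimes U_A\gamma_a$. It raises the weight by at most one.
\item Multiplication by $\Omega$ complements $A$ and multiplies $U_A$ by a Pauli string and a phase. It preserves the weight.
\end{itemize}
A factor $S$, applied by Horner's rule, therefore raises the weight by at most $d$, including at its intermediate steps. There are $m-1$ such factors, so only sets with $\|A\|\le t$ ever appear. We obtain all $U_A$ with $\mathcal O((\tau+\nu^2)\mathcal N(t)D^2\chi^2)$ operations. The same holds for $V$, which we build from right to left.

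It remains to join $U$ and $V$ through the two exact swaps. Expand each stored matrix on the second register,
\begin{equation}
U_A=\sum_B\gamma_B\otimes U_{AB},\qquad
V_A=\sum_B\gamma_B\otimes V_{AB},
\end{equation}
with $\chi\times\chi$ coefficients. The change to the Pauli basis is made one qubit at a time, as in the fast Walsh--Hadamard transform. It costs $\mathcal O(\nu D^2\chi^2)$ for each $A$. Conjugation by $\Sigma$ exchanges $\gamma_A$ and $\gamma_B$, so \Eq{eq:orth} gives
\begin{equation}
\Tr(\Sigma U\Sigma V)=D^2\!\!\sum_{\|A\|,\|B\|\le t}\!\!
\epsilon_A\epsilon_B\Tr(U_{AB}V_{BA}).
\label{eq:join}
\end{equation}
The trace of a product of two $\chi\times\chi$ matrices takes $\mathcal O(\chi^2)$ operations. The sum thus costs $\mathcal O(\mathcal N(t)^2\chi^2)$, and $\mathcal N(t)\le D^2$. This proves the time bound in \Eq{eq:cost}.

For the memory bound, write the last trace as $\sum_e\langle e|U_{AB}V_{BA}|e\rangle$ and treat one $e$ at a time. We then propagate only $\langle e|U_A$ and $V_A|e\rangle$, which have $D^2\chi$ entries each. The total time is unchanged.

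\section{Obtaining the Ground States from the Partition Function}\label{sec:ground}

Equation~(\ref{eq:telescope}) uses subtraction, so it has no tropical counterpart. We read the ground state data from an ordinary partition function instead.

Suppose that the tables hold integers of modulus at most $W$, and shift them into $[0,2W]$. Let $\xi$ be the least power of two above $q^N$, and take $w_{ij}=\xi^{E_{ij}}$. Then
\begin{equation}
Z=\sum_E g(E)\,\xi^E ,
\end{equation}
where $g(E)<\xi$ counts the configurations of energy $E$. The digits of $Z$ in base $\xi$ are the density of states. The position of the lowest nonzero digit is the shifted ground state energy, and its value is the degeneracy. All numbers in the computation have $W(qL)^{\mathcal O(1)}$ bits (\App{app:bits}). With fast integer multiplication, the arithmetic bounds proved in \Sec{sec:app} therefore give \Eq{eq:bits}.

A spin is pinned to one value by setting to zero the other entries of an incident weight table. We pin the spins in turn, each to a value that preserves the lowest energy. This finds a ground state in at most $qN$ further runs. If each value is instead drawn with probability proportional to the degeneracy that remains, the result is a uniformly random ground state.

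Reference~\cite{LWZ} also treats Gaussian couplings and fields. We handle them by adaptive rounding, following Beier and V\"ocking~\cite{BV}. Let all $J_{ij}$ and $h_i$ in \Eq{eq:ising} be independent standard normal variables. We assume that the inputs can be read digit by digit and, as in tropical contraction, added and compared exactly.

In round $b=1,2,\dots,2L$, round the at most $3N$ parameters to multiples of $2^{-b}$ and compute the density of states. Every energy moves by at most $\delta_b=3N2^{-b-1}$. If the lowest rounded level is nondegenerate and lies more than $2\delta_b$ below the next, its configuration is the true ground state and we stop. This test succeeds whenever the true gap between the two lowest configurations exceeds $4\delta_b$.

Suppose that this gap is at most $\delta$. The two lowest configurations differ at some site $i$, so the minimal energies with $\sigma_i=-1$ and $\sigma_i=+1$ differ by at most $\delta$. That difference is $2h_i$ plus a quantity independent of $h_i$. Given the other parameters, $h_i$ must therefore lie in an interval of length $\delta$. A union bound over $i$ shows that the gap is at most $\delta$ with probability at most $N\delta$.

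Round $b+1$ is thus reached with probability at most $6N^22^{-b}$. It costs $2^b2^{\kappa L}L^{\mathcal O(1)}$ if no parameter exceeds $L$ in modulus. If one does, or if all rounds fail, we use tropical contraction. This happens with probability $\mathcal O(Ne^{-L^2/2}+N^24^{-L})$ and costs at most $4^LL^{\mathcal O(1)}$. The answer is always exact, and the expected time is $2^{\kappa L}L^{\mathcal O(1)}$.

\section{Applications}\label{sec:app}

To turn a lattice into a circuit, we assign one $q$-state wire to each row $y$. A \emph{frontier} $c$ selects a site $(c(y),y)$ in each row, with $c$ changing by at most one between adjacent rows. For frontiers $c\le c'$, let $T(c,c')$ be the transfer matrix of the region between them. \App{app:mapping} defines it precisely and proves three properties:
\begin{enumerate}
\item $T(c,c')T(c',c'')=T(c,c'')$.
\item $T(c,c')$ is a product of $\sum_y[c'(y)-c(y)]$ local gates, each with at most $q$ nonzero entries in every row and column.
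\item None of these gates touches wire $y$ if $c=c'$ on row $y$ and on its adjacent rows.
\end{enumerate}
By the second property, all circuits below have $\tau=\mathcal O(qL^2)$.

We first consider the open lattice. Let $L\ge6$, $k=\lceil(L-5)/6\rceil\le L/6$ and $r=3k+2$. Enlarge the lattice to the sites $|x|,|y|\le r$ by adding free spins, which multiplies $Z$ by a known power of $q$. Sum over the $q$ values of the central spin in an outer loop. Its four bonds then become one-site weights, which we absorb into other bonds.

Following Baxter's corner transfer matrices~\cite{Baxter}, we divide the rest into four wedges. The upper wedge consists of the sites with $1\le y\le r$ and $|x|\le y$. It lies between the frontiers $-c$ and $c$, where $c(y)=y$. Its matrix $K=T(-c,c)$ includes the horizontal bonds of the wedge and the vertical bonds from $(x,y)$ to $(x,y+1)$ with $|x|\le y$ and $1\le y<r$. The first kind runs along a square shell around the center, and the second kind joins two shells. The four rotated wedges therefore contain each remaining bond exactly once. Consecutive wedges share a half diagonal of $r$ spins, so for a fixed central spin
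\begin{equation}
Z=\Tr(K_1K_2K_3K_4).
\label{eq:ctm}
\end{equation}
Evaluated directly, this trace costs about $q^{2r}\approx q^L$, the same as a row sweep.

Now cut each wedge along the frontiers $\pm a$, where
\begin{equation}
a(y)=\max\{0,\ \min(y,\,2k+2-y)\}.
\end{equation}
Since $-c\le-a\le a\le c$, we have $K=K^-K^0K^+$ with
\begin{equation}
\begin{gathered}
K^-=T(-c,-a),\qquad K^0=T(-a,a),\\
K^+=T(a,c).
\end{gathered}
\end{equation}
For $y\le k+1$ we have $a=c$, so $K^\pm$ do not touch the inner wires $1,\dots,k$. For $y\ge2k+2$ we have $a=0$, so $K^0$ does not touch the outer wires $2k+3,\dots,3k+2$.

Take the $k$ inner wires as the first register, the $k$ outer wires as the second, and the $k+2$ middle wires as $Q$. Then \Eq{eq:ctm} is an alternating circuit with $m=4$ and
\begin{equation}
G_j=K_j^0,\qquad F_j=K_j^+K_{j+1}^-,
\end{equation}
where $j$ is taken modulo four. We insert $D=q^k$, $\chi=q^{k+2}$ and $\eta=H(3/8)=0.95443\ldots$ into \Eq{eq:cost}. Up to factors $(qL)^{\mathcal O(1)}$, the time is
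\begin{equation}
q^{(4+2\eta)k}\le q^{(2+\eta)L/3},
\end{equation}
which proves \Eq{eq:open}. Up to the same factors, the algorithm stores $q^{(3+2\eta)k}\le q^{0.819L}$ numbers.

Next, we consider periodic boundaries, with $L\ge12$. Let $u=\lceil L/4\rceil$. Insert up to three dummy columns, each of which copies the previous column and has vertical weights equal to one. The period in $x$ is now $4u$, and $Z$ is unchanged.

Put $k=\lfloor L/2\rfloor-u-1$. Choose a frontier $0\le\varphi\le u$ that equals $0$ on $k+2$ consecutive rows and equals $u$ on another $k+2$ consecutive rows. There is room for the two ramps between them, because $2(k+2)+2(u-1)\le L$. The frontiers
\begin{equation}
-\varphi\ \le\ \varphi\ \le\ 2u-\varphi\ \le\ 2u+\varphi\ \le\ 4u-\varphi
\end{equation}
span exactly one period. Hence $Z$ is the trace of the product of the four transfer matrices between them. The first and third leave idle the $k$ interior wires of the plateau $\varphi=0$. The second and fourth leave idle those of the plateau $\varphi=u$.

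This is an alternating circuit with $m=2$, $D=q^k$ and $\chi=q^{L-2k}$. Equation~(\ref{eq:cost}) gives the time $q^{2L-2k(1-\eta)}$ with $\eta=H(1/4)$. Since $k=L/4-\mathcal O(1)$, this proves \Eq{eq:torus}.

\begin{table}[t]
\caption{Worst-case time for the ground state energy, a ground state and the degeneracy. Fields are allowed, the energies are integers of polynomial size, and polynomial factors are omitted. The periodic entries use \App{app:torus}.}
\label{tab:cost}
\begin{ruledtabular}
\begin{tabular}{lcc}
Model & Tropical contraction & This work\\
\hline
Ising, open & $2^L$ & $1.980^L$\\
3-state Potts, open & $3^L$ & $2.951^L$\\
Ising, periodic & $4^L$ & $3.62^L$\\
3-state Potts, periodic & $9^L$ & $7.67^L$
\end{tabular}
\end{ruledtabular}
\end{table}

Table~\ref{tab:cost} lists the resulting costs for the Ising and Potts glasses studied in Ref.~\cite{LWZ}. Because the bounds are uniform in $q$, they also apply to films of $\ell$ Ising layers. Each stack of $\ell$ spins is one site with $q=2^\ell$, so the time is $2^{\kappa\ell L+\mathcal O(\ell)}L^{\mathcal O(1)}$. This includes the bilayer, which is NP-hard even without fields~\cite{Barahona}.

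\section{Discussions}

The treewidth limits the contraction of a single network, but it does not fix the cost of an exact solution. For each value of the central spin, \Eq{eq:telescope} replaces the open square lattice by only seven networks, and all seven are exponentially cheaper than the original. Together with \App{app:lower}, this shows that ordinary arithmetic is exponentially faster than tropical contraction for \Eq{eq:model} with small integer energies.

The result has three limits. First, it is asymptotic. At the size $L=32$ reached in Ref.~\cite{LWZ}, the saving $2^{(1-\kappa)L}$ is about $1.4$, far less than the polynomial overhead, so we claim no practical speedup there. Second, the worst-case time grows with $W$, whereas tropical contraction depends only on $\log W$. For real couplings we have only the expected-time result of \Sec{sec:ground}. Third, we obtain no improvement for the $L\times L\times L$ cubic lattice, the chimera graph or long open strips. We do not know how to write them as alternating circuits without increasing their width.

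We do not expect the exponents to be optimal. The sharper splitting used in \App{app:torus} controls a single swap in each of $U$ and $V$, while the open lattice has three. A version of it with an additive weight, like $\|A\|$, could lower \Eq{eq:open}.

\appendix

\section{Mapping a lattice region to a circuit}\label{app:mapping}

The rows may form a path or a cycle. For frontiers $c\le c'$, the region between them has two kinds of bonds. It has the horizontal bond from $(x,y)$ to $(x+1,y)$ when $c(y)\le x<c'(y)$. For adjacent rows $y$ and $y'$, it has the vertical bond in column $x$ when
\begin{equation}
\min\{c(y),c(y')\}<x\le\min\{c'(y),c'(y')\}.
\end{equation}
Since $|c(y)-c(y')|\le1$, both ends of such a bond lie on or between the frontiers.

The row index of $T(c,c')$ lists the spins on $c$, and the column index lists those on $c'$. The entry is the product of the weights of these bonds, summed over the spins strictly between the frontiers. It is zero if the two indices disagree at a site common to both frontiers. The bonds between $c$ and $c''$ are the disjoint union of those between $c$ and $c'$ and those between $c'$ and $c''$. This gives property~1.

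If $c'$ differs from $c$ by one step in row $y$, the region has one horizontal bond and at most two vertical bonds, all at the new site. Its matrix changes only wire $y$. It is diagonal on the adjacent wires and is the identity on the others. So it has at most $q$ nonzero entries in each row and column.

Any frontiers $c\le c'$ are connected by such steps. Among the rows with $c(y)<c'(y)$, choose one with the least $c(y)$. An adjacent row with $c(y')=c(y)-1$ would satisfy
\begin{equation}
c'(y')\ge c'(y)-1\ge c(y)>c(y'),
\end{equation}
contrary to this choice. Increasing $c(y)$ by one therefore gives another frontier that is at most $c'$. Repeating the step proves property~2. Rows with $c=c'$ never move, which proves property~3.

\section{Cost of exact arithmetic}\label{app:bits}

Lagrange interpolation gives $f_0$ and $f_1$ in time polynomial in $\nu$. Their coefficients have the common denominator $2^dd!$ and numerators of $\nu^{\mathcal O(1)}$ bits. The same is true of the $\rho_C$. The other constants of the algorithm are powers of $2$ and of $i$. In our applications, $\nu=\mathcal O(L\log q)$.

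Suppose that the bond weights are integers of at most $\beta$ bits. Each array in \Sec{sec:contract} is produced by $(qL)^{\mathcal O(1)}$ passes. A pass replaces every entry by a linear combination of $(qL)^{\mathcal O(1)}$ earlier entries. The coefficients are the constants above or products of at most three bond weights.

We store each array as Gaussian integers over one common denominator. A pass then adds $\beta(qL)^{\mathcal O(1)}$ bits to each number. Equations~(\ref{eq:correction}) and~(\ref{eq:join}) finally add $q^{\mathcal O(L)}$ products of a bounded number of such values. All numbers therefore have $\beta(qL)^{\mathcal O(1)}$ bits. In \Sec{sec:ground}, $\beta=\mathcal O(WN\log q)$.

\section{A lower bound for tropical contraction}\label{app:lower}

For completeness, we apply the counting method of Jerrum and Snir~\cite{JS} to the open lattice with $L\ge3$. Consider a circuit of binary $\max$ and $+$ gates whose inputs are the table entries $-E_{ij}(s_i,s_j)$. Assume that it returns $\max_s[-E(s)]$ whenever all inputs are $0$ or $1$. Tropical contraction in any fixed order, with or without slicing, is such a circuit once the constants $0$ and $-\infty$ have been simplified away. Algorithms that branch on the input values are not covered.

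Unfold the circuit into a tree and choose one argument at each $\max$ gate. This produces a sum of inputs, which we call a \emph{term}. The output is the maximum over all terms. Each configuration $s$ also defines a sum, with one input per bond. Three tests constrain the terms:
\begin{itemize}
\item Setting a single input to $1$ shows that no term repeats an input.
\item Setting exactly the inputs of a term to $1$ shows that the term is part of the sum of some configuration.
\item Setting exactly the inputs of a configuration to $1$ shows that its sum is a term.
\end{itemize}

Fix one derivation for each configuration. Its additions form a binary tree whose leaves are the bonds. The $L\times L$ grid has branchwidth $L$~\cite{RS}. Hence some addition in this tree produces a bond set $\mathcal B$ such that at least $L$ sites touch both $\mathcal B$ and its complement. Assign the configuration to that gate.

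Let $s$ and $s'$ be assigned to the same gate, with bond sets $\mathcal B$ and $\mathcal B'$. Exchanging their derivations below the gate produces two more terms. A term uses each bond at most once, so $\mathcal B=\mathcal B'$. A term is consistent with one configuration, so $s$ and $s'$ agree on the boundary sites of $\mathcal B$. Each gate therefore receives at most $q^{N-L}$ of the $q^N$ configurations, and there are at least $q^L$ gates.

\section{A smaller exponent for periodic boundaries}\label{app:torus}

The Schmidt rank of an operator on two registers is the least number of product operators that sum to it. We use the following result of Gaspers~\cite[Lemma 15]{Gaspers}, restated for operators. \emph{The swap of two $\lambda$-qubit registers is a sum of $2^{o(\lambda)}$ integer matrices, for each of which the product of the rank and the Schmidt rank is at most $2^{(2\sqrt2+o(1))\lambda}$.} Only the existence of this decomposition at one fixed $\lambda$ is needed.

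Given $\varepsilon>0$, fix a sufficiently large $\lambda$ and pad $\nu$ to a multiple of it. Expanding the tensor power writes $\Sigma$ as a sum of at most $D^{\varepsilon}$ operators $X$. Each $X$ is a tensor product of constant-size matrices, so it acts on a vector with $\mathcal O(\nu)$ operations per entry. Both ranks are multiplicative. Hence each $X$ has rank or Schmidt rank at most $D^{\sqrt2+\varepsilon}$.

For $m=2$, we expand two of the four swaps:
\begin{equation}
Z=\sum_{X,X'}\Tr(\Sigma M_1XM_2\,\Sigma M_3X'M_4).
\end{equation}
If $X$ or $X'$ has rank at most $D^{\sqrt2+\varepsilon}$, take the tensor product of the rank factorizations of its factors and propagate vectors as in \Eq{eq:correction}.

Otherwise, write $X=\sum_a\alpha_a\otimes\beta_a$ and $X'=\sum_b\alpha'_b\otimes\beta'_b$, using tensor products of minimal decompositions of the factors. Each sum has at most $D^{\sqrt2+\varepsilon}$ terms. Compute the $D\chi\times D\chi$ matrices $U_a=M_1\beta_aM_2$ and $V_b=M_3\beta'_bM_4$. The trace equals
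\begin{equation}
\sum_{a,b}\Tr_Q\left[\Tr_P(\alpha'_bU_a)\,\Tr_P(\alpha_aV_b)\right].
\end{equation}
For fixed $a$, the map from $U_a$ to the list of all $\Tr_P(\alpha'_bU_a)$ is a tensor product of constant-size linear maps, none of which increases the dimension. It therefore costs $\mathcal O(\nu D^2\chi^2)$, and the same holds for each $V_b$. The final sum costs $\mathcal O(\chi^2)$ for each of at most $D^{2+\sqrt2+\varepsilon}$ pairs $(a,b)$.

Summing over $X$ and $X'$ gives the time $\tau D^{2+\sqrt2+3\varepsilon}\chi^2$, up to polynomial factors. All constants can be taken rational, so \App{app:bits} applies. On the torus, $D=q^{L/4+\mathcal O(1)}$ and $\chi=q^{L/2+\mathcal O(1)}$, which gives $\kappa=(6+\sqrt2+3\varepsilon)/4$.

\begin{thebibliography}{99}
\bibitem{Galluccio} A. Galluccio, M. Loebl, and J. Vondr\'ak, Phys. Rev. Lett. \textbf{84}, 5924 (2000).
\bibitem{Barahona} F. Barahona, On the computational complexity of Ising spin glass models, J. Phys. A \textbf{15}, 3241 (1982).
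\bibitem{LWZ} J.-G. Liu, L. Wang, and P. Zhang, Tropical tensor network for ground states of spin glasses, Phys. Rev. Lett. \textbf{126}, 090506 (2021), arXiv:2008.06888.
\bibitem{Morgenstern} I. Morgenstern and K. Binder, Phys. Rev. Lett. \textbf{43}, 1615 (1979).
\bibitem{MarkovShi} I. L. Markov and Y. Shi, Simulating quantum computation by contracting tensor networks, SIAM J. Comput. \textbf{38}, 963 (2008).
\bibitem{RS} N. Robertson and P. D. Seymour, Graph minors. X. Obstructions to tree-decomposition, J. Combin. Theory Ser. B \textbf{52}, 153 (1991).
\bibitem{Gima} T. Gima, H. Morimoto, Y. Okada, and Y. Otachi, Treewidth of the $n\times n$ toroidal grid, arXiv:2605.21015.
\bibitem{Gaspers} S. Gaspers, A refutation of \#ETH via Ring CSPs, and its algorithmic consequences, arXiv:2612.34699.
\bibitem{DeSimone} C. De Simone, M. Diehl, M. J\"unger, P. Mutzel, G. Reinelt, and G. Rinaldi, J. Stat. Phys. \textbf{80}, 487 (1995).
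\bibitem{Zintchenko} I. Zintchenko, M. B. Hastings, and M. Troyer, From local to global ground states in Ising spin glasses, arXiv:1408.1901.
\bibitem{BBTN} Y. Wang, X. Gao, P. Zhang, F. Pan, and J. Liu, Branch-and-bound tensor networks for exact ground-state characterization, arXiv:2602.05470.
\bibitem{AVW} J. Alman and V. Vassilevska Williams, Truly subquadratic 3SUM and truly subcubic APSP via triangles in sparse lopsided graphs, arXiv:2610.06783.
\bibitem{ETH} Independent preprints by OpenAI and by Anthropic (October 2026). We rely on the account of them in Ref.~\cite{Gaspers}.
\bibitem{Fischer} N. Fischer, The hyperclique hypothesis is false, arXiv:2611.03880.
\bibitem{Chan} T. M. Chan, R. Itakura, Z. Ma, and Y. Yu, The 3-uniform hyperclique hypothesis is false, arXiv:2611.06813.
\bibitem{Hrubes} P. Hrube\v s, A subquadratic upper bound on sum-of-squares composition formulas, in \emph{39th Computational Complexity Conference} (2024).
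\bibitem{AlmanWilliams} J. Alman and R. Williams, Probabilistic rank and matrix rigidity, in \emph{49th ACM Symposium on Theory of Computing} (2017).
\bibitem{BV} R. Beier and B. V\"ocking, Typical properties of winners and losers in discrete optimization, SIAM J. Comput. \textbf{35}, 855 (2006).
\bibitem{Baxter} R. J. Baxter, \emph{Exactly Solved Models in Statistical Mechanics} (Academic Press, 1982), Chap.~13.
\bibitem{JS} M. Jerrum and M. Snir, Some exact complexity results for straight-line computations over semirings, J. ACM \textbf{29}, 874 (1982).
\end{thebibliography}

\end{document}
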